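\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\aff}{\operatorname{aff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\dimH}{\dim_{\mathrm H}}

\title{Pinned Simplex Volumes from Planar Radial Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Borges, Foster, Iosevich, Ou, and Palsson showed that a Borel set
$E\subset\R^d$ of dimension greater than $\max\{r-1,(d-r+2)/2\}$
contains a base over which the volumes of $r$-simplices with apex
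in $E$ fill a set of positive measure. We give a short proof in
which the only input beyond textbook material is the planar radial
projection theorem of Orponen, Shmerkin, and Wang.

Ren's higher-dimensional radial projection theorem and the
thin-plane estimates of Bright, Ortiz, and Zakharov are replaced by
a brief induction on the dimension. The theorems of Peres--Schlag
and Shmerkin--Yavicoli are replaced by one application of Schur's test.
\end{abstract}

\maketitle

\section{Introduction}

Let $2\leq r\leq d$, and denote by $\Vol_r(x_0,\ldots,x_r)$ the
$r$-dimensional volume of the convex hull of
$x_0,\ldots,x_r\in\R^d$. Falconer's distance problem
\cite{Falconer85} asks how large a set must be to determine a
positive measure of lengths. In the analogous base-pinned problem
for volumes, $r$ vertices are frozen and only the last one moves.
The purpose of this note is to reprove the following theorem.

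\begin{theorem}[Borges--Foster--Iosevich--Ou--Palsson,
{\cite[Theorem~1.1]{BFIOP}}]
\label{thm:main}
Suppose that $2\leq r\leq d$ and that $E\subset\R^d$ is Borel, with
\[
\dimH E>\max\left\{r-1,\frac{d-r+2}{2}\right\}.
\]
Then for some affinely independent $x_0,\ldots,x_{r-1}\in E$,
\[
\mathcal L^1\bigl(\{\Vol_r(x_0,\ldots,x_{r-1},x):x\in E\}\bigr)>0.
\]
In particular, the set of all volumes of $r$-simplices with
vertices in $E$ has positive measure.
\end{theorem}

\subsection{Earlier results}

The case $r=d$ is due to Shmerkin and Yavicoli \cite{SY}.
Gait\'an Montejo and Palsson \cite{GP} reached the threshold
$\max\{r-1,d-r+1\}$ for general $r$. For triangles, the threshold
$(d+2)/2$ of Borges, Foster, Ou, Palsson, and Romero Acosta
\cite{BFOPR} was lowered to $(d+1)/2$ by Palsson and Psaromiligkos
\cite{PP}. Theorem~\ref{thm:main} gives $d/2$.

The proof in \cite{BFIOP}, which is the only one we know of, quotes
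the thin-plane theorem of Bright, Ortiz, and Zakharov \cite{BOZ},
the exceptional-set theorem of Peres and Schlag \cite{PS}, and, for
$r=d$, the theorem of \cite{SY}. The first of these rests on the
discretized radial projection theorem of Ren \cite{Ren}.

Radial projections from a point of the set were understood in the
plane by Orponen, Shmerkin, and Wang \cite{OSW}. They passed to
higher dimensions by slicing with $2$-planes. This requires the
slices not to be collinear, and their result
\cite[Theorem~1.9]{OSW} carries an additional restriction on the
dimension of the set; see also \cite{SW}. Ren removed the
restriction by proving a new Furstenberg-type incidence estimate
in $\R^d$.

\subsection{Discussion of the method}

We keep the geometric reduction of \cite{BFIOP}. The first $r-1$
vertices span an \emph{anchor} $A$, and $E$ is projected to a set
$Z$ in the normal space of $A$, which has dimension $n=d-r+2$.
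Heights of simplices become distances from points of $Z$ to a line
$\R u$, where $u$ may be any direction in
$D=\{z/|z|:z\in Z\setminus\{0\}\}$. One must show that $A$ can be
chosen with $\dimH Z+\dimH D>n$, and that this inequality yields a
good $u$.

The main simplification is in the first step. We slice with
$2$-planes as in \cite[Section~4]{OSW}, but we do not try to rule
out collinear slices. If the slices are collinear, then some point
$b$ lies on many lines that each contain a large part of the set.
Seen from a second point $a$, chosen by induction on the dimension,
these lines form a large pencil, and so the radial projection from
$a$ is large. We have not seen this observation elsewhere. It
derives the one-set case of Ren's theorem
(Proposition~\ref{prop:radial}) from the planar case. The anchor is
then found by projecting from one vertex at a time, as in the
induction of \cite{BOZ}. Since we iterate a statement about sets,
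the only property to be carried along is that of not lying in a
hyperplane. Irreducible measures, good position, and thin planes
play no role.

The statement needed for the second step
(Proposition~\ref{prop:lines}) is implicit in \cite{BFIOP}, and is
closely related to the Fourier integral estimates of
\cite{PP,GPPP}. We prove it directly, by running Falconer's
argument for linear projections \cite{Falconer82} with the phase
$|z\wedge\xi|$ in place of $z\cdot\xi$, using H\"ormander's
$TT^*$ method \cite{Hormander}. The gradient map of this phase is
its own inverse, so there is no transversality computation.

The planar theorem is deep, and we do not reprove it. The
corresponding planar estimate is already part of the input to
\cite{BFIOP}, and Section~\ref{sec:rings} explains why some
ingredient of sum-product type is to be expected. We do not address
the almost-everywhere refinement \cite[Corollary~1.3]{BFIOP}, or
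the two-set and discretized forms of Ren's theorem.

Section~\ref{sec:input} states the quoted results.
Sections~\ref{sec:radial} and~\ref{sec:lines} carry out the two
steps, and Section~\ref{sec:proof} combines them.

\section{Geometric input}
\label{sec:input}

Let $\PP(V)$ be the space of lines through the origin of a
Euclidean space $V$, and let $\PP^m=\PP(\R^{m+1})$. A subset of an
affine or projective space \emph{spans} if it lies in no hyperplane.
For a point $a$ and a set $X$ in such a space, put
\[
\pi_a(X)=\{\text{the line through $a$ and $x$}:x\in X\setminus\{a\}\}.
\]
In $\R^m$ we identify a line through $a$ with its direction, so
that $\pi_a(x)=\R(x-a)\in\PP^{m-1}$. In $\PP(V)$ we identify the
lines through $a$ with the points of $\PP(a^\perp)$, so that
$\pi_a$ is induced by orthogonal projection onto $a^\perp$. The map
$\pi_a$ is locally Lipschitz away from $a$. If $X$ is
$\sigma$-compact and spans, then the same is true of $\pi_a(X)$.

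\begin{theorem}[Orponen--Shmerkin--Wang,
{\cite[Theorem~1.1]{OSW}} with $Y=X$]
\label{thm:osw}
If a Borel set $X\subset\R^2$ is not contained in a line, then
\[
\sup_{a\in X}\dimH\pi_a(X)\geq\min\{\dimH X,1\}.
\]
\end{theorem}

The other geometric facts we quote are classical. Call $\mu$
\emph{$s$-Frostman} if $\mu(B(x,\rho))\lesssim\rho^s$ for all
balls, and write $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$.
A Borel set of dimension greater than $s>0$ contains the compact
support of an $s$-Frostman probability measure with finite $I_s$.
Conversely, a set carrying a nonzero measure with finite $I_s$ has
dimension at least $s$ \cite[Chapter~8]{Mattila}. Let $\gamma$ be
the invariant probability measure on the Grassmannian $G(m,2)$.

\begin{theorem}[Marstrand--Mattila, {\cite[Chapters~9 and~10]{Mattila}}]
\label{thm:mm}
Let $m\geq3$.
\begin{enumerate}
\item[(a)] Almost every orthogonal projection of a Borel set
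$X\subset\R^m$ onto a hyperplane has dimension $\min\{\dimH X,m-1\}$.
\item[(b)] Let $\mu$ be a compactly supported probability measure
on $\R^m$ with $I_{m-2+t}(\mu)<\infty$, where $0<t<2$. For
$\gamma$-almost every $W$ there are finite measures $\mu_{W,y}$ on
the planes $y+W$, $y\in W^\perp$, such that
$I_t(\mu_{W,y})<\infty$ for almost every $y$ and
\[
\mu(S)=\int_{W^\perp}\mu_{W,y}(S)\,dy
\qquad\text{for every Borel set }S.
\]
\end{enumerate}
\end{theorem}

Part (b) combines Theorems~9.7 and~10.7 of \cite{Mattila}. We also
need the easy direction of slicing, whose standard proof we include.
Note that the lines of $\PP^{m-1}$ are the sets $\PP(W)$ with
$W\in G(m,2)$.

\begin{lemma}
\label{lem:cover}
Let $m\geq3$ and $Y\subset\PP^{m-1}$.
\begin{enumerate}
\item[(a)] If $\tau\geq0$ and $\dimH Y<m-2+\tau$, then
$\HH^\tau(Y\cap\PP(W))=0$ for $\gamma$-almost every $W$.
\item[(b)] Let $\tau>0$, and let $\mathcal P$ be a nonempty
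$\sigma$-compact family of lines through a point $p$. If
$\HH^\tau(Y\cap L)>0$ for all $L\in\mathcal P$, then
$\dimH Y\geq\dimH\mathcal P+\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\beta>0$, that $\dimH Y'<\beta+\tau$, and that
$\theta$ is a probability measure on lines with
\begin{equation}\label{eq:hit}
\theta\{L:L\cap B(y,\rho)\ne\varnothing\}\lesssim\rho^\beta
\qquad(y\in Y',\ \rho>0).
\end{equation}
For each $j$, cover $Y'$ by balls centered in $Y'$ whose radii
satisfy $\sum_i\rho_{ij}^{\beta+\tau}<2^{-j}$. Let $S_j(L)$ be the
sum of $\rho_{ij}^\tau$ over those balls of the $j$th cover that
meet $L$. Then $\int S_j\,d\theta\lesssim2^{-j}$. Thus, for
$\theta$-almost every $L$, we have $S_j(L)\to0$ and hence
$\HH^\tau(Y'\cap L)=0$.

For (a), take $Y'=Y$, $\theta=\gamma$, and $\beta=m-2$. By
invariance, the left side of \eqref{eq:hit} is the normalized
volume of the $\rho$-neighborhood of a line, which is $O(\rho^{m-2})$.

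If (b) fails, then since $\dimH Y\geq\tau$ there is
$0<\beta<\dimH\mathcal P$ with $\dimH Y<\beta+\tau$. Let $\theta$
be $\beta$-Frostman on $\mathcal P$. For each $k$, \eqref{eq:hit}
holds with $Y'=Y\setminus B(p,1/k)$, because the lines through $p$
that meet $B(y,\rho)$ form a set of diameter $O(k\rho)$. Letting
$k\to\infty$ gives $\HH^\tau(Y\cap L)=0$ for $\theta$-almost every
$L$, a contradiction.
\end{proof}

Measurability will always follow from one remark: if $\tau>0$ and
$S$ is a $\sigma$-compact subset of a product of two metric spaces,
with sections $S_w$, then
\begin{equation}\label{eq:measurable}
\{w:\HH^\tau(S_w)>0\}\text{ is $\sigma$-compact}.
\end{equation}
It suffices to check this for compact $S$. An open cover of $S_w$
then covers all nearby sections, so the Hausdorff content
$\HH^\tau_\infty(S_w)$ is upper semicontinuous in $w$, and each set
$\{w:\HH^\tau_\infty(S_w)\geq1/k\}$ is compact.

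\section{Radial projections from a point of the set}
\label{sec:radial}

\begin{proposition}
\label{prop:radial}
Let $m\geq2$, and let $X$ be a $\sigma$-compact spanning subset of
$\R^m$ or $\PP^m$. Then
\[
\sup_{a\in X}\dimH\pi_a(X)\geq\min\{\dimH X,m-1\}.
\]
\end{proposition}

\begin{proof}
For each $m$, the projective case follows from the affine one.
Indeed, fix a finite spanning subset of $X\subset\PP^m$, and choose
$m+1$ hyperplanes that avoid it and have no common point. Deleting
a suitable one of them leaves a spanning subset of $X$, of the same
dimension, in an affine chart.

We argue by induction on $m$, the case $m=2$ being
Theorem~\ref{thm:osw}. Let $m\geq3$ and $X\subset\R^m$. Call the
supremum $\alpha$, and suppose that $\alpha<\min\{\dimH X,m-1\}$.

\smallskip
\emph{Step 1: $\alpha\geq m-2$.}
Let $P$ be a projection as in Theorem~\ref{thm:mm}(a). The set $PX$
spans the target hyperplane, and $\pi_{Pa}(PX)$ is the image of
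$\pi_a(X)\setminus\{\ker P\}$ under the locally Lipschitz map
$u\mapsto Pu$. The induction hypothesis therefore gives
$\alpha\geq\min\{\dimH X,m-2\}$. As $\alpha<\dimH X$, it follows
that $\alpha\geq m-2$. We can thus fix $0<\tau<t<1$ with
\begin{equation}\label{eq:tau}
\alpha<m-2+\tau<m-2+t<\dimH X.
\end{equation}

\smallskip
\emph{Step 2: some point lies on many rich lines.}
Call a line $\ell\subset\R^m$ \emph{rich} if
$\HH^\tau(X\cap\ell)>0$. For $b\in X$ and $W\in G(m,2)$, put
\[
D_b=\{u\in\PP^{m-1}:b+u\text{ is rich}\},\qquad
G_W=\{a\in X:\HH^\tau(\pi_a(X)\cap\PP(W))=0\}.
\]
By \eqref{eq:measurable}, the set $\{(a,W):a\in G_W\}$ is Borel and
the set $\{(b,u):u\in D_b\}$ is $\sigma$-compact. Hence
$\{(b,W):D_b\cap\PP(W)\neq\varnothing\}$ is $\sigma$-compact too.
We claim that $\dimH D_b\geq m-2$ for some $b\in X$.

Take a probability measure $\mu$ with compact support in $X$ and
$I_{m-2+t}(\mu)<\infty$. By \eqref{eq:tau} and
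Lemma~\ref{lem:cover}(a), each $a\in X$ belongs to $G_W$ for almost
every $W$. By Fubini's theorem, $\mu(G_W)=1$ for almost every $W$.
Fix such a $W$ for which Theorem~\ref{thm:mm}(b) also holds.

For almost every $y$, the measure $\mu_{W,y}$ has finite $t$-energy
and is carried by the Borel set $S=G_W\cap(y+W)$. If this measure
is nonzero, then $\dimH S\geq t$. On the other hand, for each
$a\in S$ we have $\pi_a(S)\subset\pi_a(X)\cap\PP(W)$, so
\[
\dimH\pi_a(S)\leq\tau<\min\{\dimH S,1\}.
\]
Theorem~\ref{thm:osw} forces $S$ to lie in a line. This line is
rich and is contained in $y+W$, so $D_b$ meets $\PP(W)$ for every
$b\in S$. Integrating in $y$, we find that $D_b$ meets $\PP(W)$ for
$\mu$-almost every $b$.

By Fubini's theorem again, there is $b\in X$ such that $D_b$ meets
$\PP(W)$ for almost every $W$. Lemma~\ref{lem:cover}(a), used with
exponent $0$, gives $\dimH D_b\geq m-2$.

\smallskip
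\emph{Step 3: view the rich lines from a second point.}
The set $\pi_b(X)$ contains $D_b$ and spans $\PP^{m-1}$. Add
finitely many of its points to $D_b$ to obtain a spanning set, and
apply the induction hypothesis. For any $0<\varepsilon<1$, this
gives a direction $p=\R(b-a)$, with $a\in X\setminus\{b\}$, such that
\[
\dimH\pi_p(D_b)>m-2-\varepsilon.
\]

Each $L\in\pi_p(D_b)$ is the line of $\PP^{m-1}$ joining $p$ to
some $u=\R v\in D_b\setminus\{p\}$. Since $b-a$ and $v$ are
linearly independent, the map
\[
b+\lambda v\longmapsto\pi_a(b+\lambda v)=\R(b-a+\lambda v)
\]
is a diffeomorphism from the rich line $b+u$ onto
$L\setminus\{u\}$. Therefore $\HH^\tau(\pi_a(X)\cap L)>0$.
Lemma~\ref{lem:cover}(b) now gives
\[
\alpha\geq\dimH\pi_a(X)\geq\dimH\pi_p(D_b)+\tau>m-2+\tau-\varepsilon.
\]
For small $\varepsilon$ this contradicts \eqref{eq:tau}.
\end{proof}

\section{Distances to lines through the origin}
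\label{sec:lines}

Let $n\geq2$. The function
$\Phi(z,\xi)=|z\wedge\xi|=|\xi|\dist(z,\R\xi)$ is smooth on the open set
\[
\Omega=\{(z,\xi)\in\R^n\times\R^n:z\cdot\xi>0,\ z\wedge\xi\neq0\}.
\]

\begin{lemma}
\label{lem:involution}
The map $J(z,\xi)=(z,\nabla_z\Phi(z,\xi))$ sends $\Omega$ to itself
and is its own inverse.
\end{lemma}

\begin{proof}
The gradient of $\dist(z,\R\xi)$ is the unit vector pointing from
the nearest point of $\R\xi$ to $z$. So $\xi^*=\nabla_z\Phi(z,\xi)$
is the unique vector such that $\xi$ and $\xi^*$ are orthogonal,
have equal length, and have $z$ as a linear combination with
positive coefficients. This description is symmetric in $\xi$ and
$\xi^*$.
\end{proof}

\begin{proposition}
\label{prop:lines}
If $Z\subset\R^n$ and $D\subset S^{n-1}$ are Borel sets with
$\dimH Z+\dimH D>n$, then there is $u\in D$ such that
$\mathcal L^1(\{\dist(z,\R u):z\in Z\})>0$.
\end{proposition}

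\begin{proof}
Both dimensions are positive. Choose Frostman probability measures
$\mu$ and $\nu$ with compact supports in $Z$ and $D$ and with
exponents $s,\sigma>0$, where $s+\sigma>n$. The supports cannot lie
in orthogonal subspaces, so $z_0\cdot u_0\ne0$ for some
$z_0\in\supp\mu$ and $u_0\in\supp\nu$. Since $\nu$ has no atoms, we
may move $u_0$ slightly within $\supp\nu$ so that it is not
parallel to $z_0$. Replacing $Z$ by $-Z$ if necessary, we have
$(z_0,u_0)\in\Omega$. After restricting and normalizing both
measures near these points, we may assume that $\mu$ is supported
in a closed ball $B$ and that
\[
2B\times K\subset\Omega,
\qquad K=\{\lambda u:1\leq\lambda\leq2,\ u\in\supp\nu\}.
\]
Let $\omega$ be the image on $K$ of $d\lambda\,d\nu(u)$. It is
$(\sigma+1)$-Frostman, and $\sigma+1\leq n$.

Fix a smooth function $\chi$ that equals $1$ on $B$ and is
supported in the interior of $2B$. For $R\geq1$ and
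$g\in L^2(\omega)$, set
\[
T_Rg(z)=\chi(z)\int e^{iR\Phi(z,\xi)}g(\xi)\,d\omega(\xi).
\]
We claim that
\begin{equation}\label{eq:TR}
\|T_Rg\|_{L^2(\mu)}^2\lesssim R^{n-s-\sigma-1}\|g\|_{L^2(\omega)}^2.
\end{equation}

A smooth map is Lipschitz on compact subsets of its domain, so
Lemma~\ref{lem:involution} shows that $J$ is bi-Lipschitz on
$2B\times K$. Hence, uniformly over distinct $\xi,\eta\in K$, the
function
\[
z\longmapsto\frac{\Phi(z,\xi)-\Phi(z,\eta)}{|\xi-\eta|}
\]
has gradient of length $\gtrsim1$ on $2B$. Its derivatives of each
order are uniformly bounded, because those of $\Phi$ are Lipschitz
on $2B\times K$.

For a multi-index $\kappa$, the operator
$R^{-|\kappa|}\partial^\kappa T_R$ has the same form as $T_R$, with
$\chi(z)$ replaced by an amplitude $\psi(z,\xi)$ whose
$z$-derivatives are bounded uniformly in $R\geq1$ and $\xi\in K$.
Integrating by parts $n+1$ times gives
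\[
\left|\int e^{iR(\Phi(z,\xi)-\Phi(z,\eta))}
\psi(z,\xi)\overline{\psi(z,\eta)}\,dz\right|
\lesssim(1+R|\xi-\eta|)^{-n-1}.
\]
The integral of the right side against $\omega$, in either
variable, is $O(R^{-\sigma-1})$. By Schur's test,
\begin{equation}\label{eq:schur}
\|R^{-|\kappa|}\partial^\kappa T_Rg\|_{L^2(\R^n)}^2
\lesssim_\kappa R^{-\sigma-1}\|g\|_{L^2(\omega)}^2.
\end{equation}
On a cube $Q$ of side $1/R$ we have $\mu(Q)\lesssim R^{-s}$, and
the rescaled Sobolev inequality reads
\[
\sup_Q|f|^2\lesssim R^n\sum_{|\kappa|\leq n}
\int_Q|R^{-|\kappa|}\partial^\kappa f|^2\,dz.
\]
Take $f=T_Rg$, multiply by $\mu(Q)$, and sum over a tiling by such
cubes. Together with \eqref{eq:schur}, this proves \eqref{eq:TR}.

Now put $h(\xi)=\int e^{-iR\Phi(z,\xi)}\,d\mu(z)$. Then
\[
\|h\|_{L^2(\omega)}^2=\int T_Rh\,d\mu\leq\|T_Rh\|_{L^2(\mu)},
\]
so \eqref{eq:TR} yields
$\|h\|_{L^2(\omega)}^2\lesssim R^{n-s-\sigma-1}$. If $\mu_u$ is the
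image of $\mu$ under $z\mapsto\dist(z,\R u)$, then
$h(\lambda u)=\widehat{\mu_u}(R\lambda)$. Thus
\[
\int\!\!\int_R^{2R}|\widehat{\mu_u}(\lambda)|^2\,d\lambda\,d\nu(u)
\lesssim R^{n-s-\sigma}.
\]
The exponent is negative, so we can sum over $R=1,2,4,\ldots$.
Since $|\widehat{\mu_u}|$ is even and bounded,
$\widehat{\mu_u}\in L^2(\R)$ for $\nu$-almost every $u$. For such
$u$ the probability measure $\mu_u$ has a density, and the compact
set $\{\dist(z,\R u):z\in\supp\mu\}$ that carries it has positive
measure.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to a compact subset of $E$ that still satisfies the
hypothesis, and replace $\R^d$ by the affine hull of this subset.
The hull has dimension at least $r$ because $\dimH E>r-1$, and
lowering $d$ preserves the hypothesis. So we may assume that $E$ is
compact and spans $\R^d$.

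Let $n=d-r+2$. If $n\geq3$, put $\sigma=n/2$. If $n=2$, choose
$\sigma\in(0,1)$ with $\sigma>r-\dimH E$. In both cases
\[
0<\sigma<\min\{\dimH E,n-1\}.
\]

For an affine subspace $A$, let $A^\perp$ be the space of vectors
normal to $A$, and let $\Pi_A(x)\in A^\perp$ be the vector from the
nearest point of $A$ to $x$. If $\dim A=j\leq d-2$, then
\[
X_A=\{\R\,\Pi_A(x):x\in E\setminus A\}
\]
is a $\sigma$-compact spanning subset of
$\PP(A^\perp)\cong\PP^{d-j-1}$. Moreover, $X_{\{x\}}=\pi_x(E)$, and
\[
X_{\aff(A,x)}=\pi_p(X_A)
\qquad\text{for }x\in E\setminus A\text{ and }p=\R\,\Pi_A(x).
\]
Apply Proposition~\ref{prop:radial} first to $E$ and then to the
successive sets $X_A$, with $m=d,d-1,\ldots,n$. At each of these
$r-1$ stages we have $\sigma<m-1$, so the dimension can be kept
above $\sigma$. We obtain affinely independent points
$x_0,\ldots,x_{r-2}\in E$ whose span $A$ satisfies $\dimH X_A>\sigma$.

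In $A^\perp\cong\R^n$, let $Z=\Pi_A(E)$ and
$D=\{z/|z|:z\in Z\setminus\{0\}\}$. Locally Lipschitz maps do not
increase dimension, so
\[
\dimH Z\geq\dimH D\geq\dimH X_A>\sigma.
\]
For $n\geq3$ this gives $\dimH Z+\dimH D>n$. For $n=2$, note that
$E$ is isometric to a subset of $Z\times\R^{r-2}$, whence
\[
\dimH Z+\dimH D>\dimH E-(r-2)+\sigma>2.
\]

Let $u\in D$ be given by Proposition~\ref{prop:lines}, and choose
$x_{r-1}\in E\setminus A$ with $\Pi_A(x_{r-1})\in\R u$. The points
$x_0,\ldots,x_{r-1}$ are affinely independent and span $A+\R u$.
Therefore
\[
\Vol_r(x_0,\ldots,x_{r-1},x)
=\frac{\Vol_{r-1}(x_0,\ldots,x_{r-1})}{r}\,\dist(\Pi_A(x),\R u).
\]
The first factor is a positive constant. As $x$ runs over $E$, the
second runs over $\{\dist(z,\R u):z\in Z\}$, which has positive
measure.
\end{proof}

\section{A connection with the ring problem}
\label{sec:rings}

Theorem~\ref{thm:osw} ultimately depends on discretized sum-product
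theory. Any proof of Theorem~\ref{thm:main} must establish
something of this kind. Indeed, let $S\subset\R$ be a Borel subring
with $\dimH S>2/5$. Then $E=S^5$ has dimension greater than $2$,
which is the threshold for $r=3$ and $d=5$. For vertices in $E$,
the number $(3!\Vol_3)^2$ is a Gram determinant and so belongs to
$S$. By Theorem~\ref{thm:main}, $S$ has positive measure, and
Steinhaus's theorem gives $S=\R$. In particular,
Theorem~\ref{thm:main} excludes Borel subrings of dimension $1/2$.
This is a case of the Erd\H{o}s--Volkmann problem, solved by Edgar
and Miller \cite{EM} and by Bourgain \cite{Bourgain}.

\end{document}
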